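\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\EB}{E_{B_{\cO}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\newcommand{\num}[1]{\par\medskip\noindent\textbf{#1}\ }

\title[The tempered spectrum and Weyl chambers]{Hecke algebras with
parameters and the tempered spectrum of a classical $p$-adic group:
a proof by Weyl chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Bernstein component of a classical $p$-adic group is equivalent to the
category of modules over an extended Hecke algebra with parameters. A theorem
of Heiermann says that tempered and square-integrable objects correspond under
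this equivalence. We give a short proof with no case distinction. The positive
Weyl chamber of the Hecke algebra is a union of chambers of parabolic
subgroups, and Casselman's inequalities on the small chambers together form the
inequalities on the large one.

\smallskip\noindent
R\'ESUM\'E: Nous red\'emontrons, sans distinction de cas, un th\'eor\`eme de
Heiermann sur les repr\'esentations temp\'er\'ees et de carr\'e int\'egrable
d'une composante de Bernstein. La preuve consiste \`a d\'ecouper la chambre de
Weyl de l'alg\`ebre de Hecke en chambres de sous-groupes paraboliques.
\end{abstract}

\maketitle

Let $F$ be a non-archimedean local field with residue field of order $q$. Let
$G$ be the group of $F$-points of a symplectic group, of an orthogonal group
(split or not), or of an inner form of a general linear group. As in
\cite{H1}, groups are connected, so orthogonal means special orthogonal.
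Representations are smooth and complex. We write $i_Q^G$ and $r_Q^G$ for
normalised parabolic induction and its left adjoint.

Take a parabolic subgroup $P$ with Levi factor $M$, and a unitary irreducible
cuspidal representation $(\sigma,E)$ of $M$. The unramified twists of $\sigma$
form its inertial class $\cO$, which determines a Bernstein component
$\Rep_{\cO}(G)$. Let $M^1$ be the common kernel of the unramified characters of
$M$, let $E_1\subseteq E$ be an irreducible $M^1$-submodule, and put
\[
\EB=\ind_{M^1}^ME_1,\qquad \cH=\End_G(i_P^G\EB),\qquad
N_V=\Hom_G(i_P^G\EB,V).
\]
By a theorem of Bernstein (see \cite{Ro}), $i_P^G\EB$ is a finitely generated
projective generator of $\Rep_{\cO}(G)$. So $V\mapsto N_V$ is an equivalence
onto the category of right $\cH$-modules, and $N_V$ is nonzero and
finite-dimensional when $V$ is irreducible.

In \cite{H1}, Heiermann identified $\cH$, for a suitable unitary base point
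$\sigma$, with a Hecke algebra with parameters extended by a finite group. In
\cite{H2} he showed that $V\mapsto N_V$ respects temperedness and
square-integrability. His argument puts $\cO$ in a normal form and computes in
coordinates, separately for root systems of types $A$, $B$ and $D$. Solleveld
gave another approach in \cite{So1}, based on the Langlands classification and
on induction from the discrete series. He treated arbitrary reductive groups in
\cite[Theorem C and \S9]{So2}, with a correction in an appendix of 2023.
Heiermann and Wu \cite[Theorem 10.1]{HW} extended the result to covering groups.

The purpose of this note is to give a simpler proof. To each parabolic subgroup
$Q$ with Levi factor $M$ we attach a closed chamber $C_Q$ and a set $\cE_Q$ of
linear forms. The representation $V$ is tempered when, for every $Q$, the forms
in $\cE_Q$ are $\le0$ on $C_Q$. The module $N_V$ is tempered when the forms in
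$\cE_P$ are $\le0$ on a larger chamber $C_{\cO}$. Now $C_{\cO}$ is a union of
chambers $C_Q$, on all of which $\cE_Q=\cE_P$, and every other $Q$ is conjugate
to one of these. So the two conditions agree. The discrete series is handled at
the same time, with strict inequalities. No normal form or list of root systems
is needed. Once the equivalence is set up, we use neither second adjointness nor
any classification of representations. Silberger's rank condition for the
existence of discrete series, which is an input in \cite{H2}, comes out of the
proof.

The ingredients are known. Proposition 1.2 is a dual form of Casselman's
criterion on the cuspidal support (compare \cite[6.5.1]{C}). Describing tempered
modules by inequalities on a chamber is standard \cite[\S2.7]{O}. Proposition
4.2 is essentially \cite[1.10]{H1}, and \cite[4.3]{H2} is a variant for Jacquet
modules. We prove each of them below. The simplification lies in letting $Q$
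vary and taking the union of the chambers. The texts of the appendix to
\cite{So2} and of \cite[\S10]{HW} were not available to us, so we cannot exclude
some overlap with them.

Paragraphs 1 and 2 express the conditions on $V$ and on $N_V$ in terms of
chambers. Paragraph 3 computes the exponents of $N_V$, and paragraph 4 compares
the sets $\cE_Q$. The theorem is stated and proved in paragraph 5.

\bigskip
\num{1.} For a Levi subgroup $L$, let $A_L$ be the maximal split torus in its
centre. Let $a_L^*$ be the real vector space spanned by the rational characters
of $L$, let $a_L$ be its dual, and let $a_L^{G*}$ be the annihilator of
$a_G\subseteq a_L$. Define $H_L:L\to a_L$ by
$|\xi(l)|_F=q^{-\langle\xi,H_L(l)\rangle}$ for every rational character $\xi$.
A character $\chi$ of $A_L$, or of a subgroup of finite index in $L/L^1$, has a
real part $\Re\chi\in a_L^*$, given by
\[
|\chi(l)|=q^{-\langle\Re\chi,H_L(l)\rangle}.
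\]
If $\rho$ is an irreducible representation of $L$, then $\Re\rho$ denotes the
real part of the character by which $A_L$ acts. As $\sigma$ is unitary,
$\Re(\sigma\otimes\chi)=\Re\chi$ for every unramified character $\chi$ of $M$.

Let $\cP(L)$ be the set of parabolic subgroups with Levi factor $L$. For
$Q\in\cP(L)$, the simple roots of $A_L$ in $Q$ form a basis $\Delta(Q)$ of
$a_L^{G*}$. Put
\[
C_Q=\{x\in a_L:\langle\alpha,x\rangle\ge0\text{ for all }\alpha\in\Delta(Q)\}.
\]
These cones are the closures of the connected components of the complement of
the root hyperplanes in $a_L$. If $M\subseteq L$ and $Q\in\cP(M)$ is contained
in $Q'\in\cP(L)$, then $C_{Q'}=C_Q\cap a_L$.

\num{1.1} For $\lambda\in a_L^*$ and $X\subseteq a_L$, we say that
\emph{$\lambda\prec0$ on $X$} if $\lambda\le0$ on $X$ and $\lambda<0$ on
$X\setminus a_G$. Like the condition $\lambda\le0$, this holds on a union of
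sets exactly when it holds on each of them.

\num{Lemma:} \emph{Let $D\subseteq a_L^{G*}$ be linearly independent, and let
$C\subseteq a_L$ be the cone on which all elements of $D$ are $\ge0$. Then}

(i) \emph{$\lambda\le0$ on $C$ if and only if
$\lambda=\sum_{\alpha\in D}c_\alpha\alpha$ with all $c_\alpha\le0$;}

(ii) \emph{$\lambda\prec0$ on $C$ if and only if $D$ spans $a_L^{G*}$ and
$\lambda=\sum_{\alpha\in D}c_\alpha\alpha$ with all $c_\alpha<0$.}

\begin{proof}
Choose $x_\alpha\in a_L$ with $\langle\beta,x_\alpha\rangle=\delta_{\alpha\beta}$
for $\alpha,\beta\in D$. Then $C=D^\perp+\sum_\alpha\mathbb R_{\ge0}x_\alpha$,
which gives (i). If (i) holds, the zero set of $\lambda$ in $C$ is
$D^\perp+\sum_{c_\alpha=0}\mathbb R_{\ge0}x_\alpha$. This is reduced to $a_G$
exactly when $D^\perp=a_G$ and no $c_\alpha$ vanishes.
\end{proof}

\num{1.2} Casselman's criterion \cite[III.1.1, III.2.2]{W} reads as follows. An
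irreducible representation $V$ is tempered (resp.\ square-integrable modulo the
centre) if and only if, for every parabolic subgroup $Q'$ and every irreducible
subquotient $\tau$ of $r_{Q'}^GV$, the form $\Re\tau$ is a linear combination of
$\Delta(Q')$ with coefficients $\ge0$ (resp.\ $>0$). The case $Q'=G$ is
included, and says that the central character is unitary. By Lemma 1.1, the
condition on $\tau$ means that $-\Re\tau\le0$ (resp.\ $\prec0$) on $C_{Q'}$.

From now on $V$ is an irreducible representation in $\Rep_{\cO}(G)$. For
$Q\in\cP(M)$, put
\[
\cE_Q=\{\Re\rho:\rho\in\cO,\ \Hom_G(i_Q^G\rho,V)\ne0\}\subseteq a_M^*.
\]

\num{Proposition:} \emph{$V$ is tempered (resp.\ square-integrable modulo the
centre) if and only if, for every $Q\in\cP(M)$, each element of $\cE_Q$ is
$\le0$ (resp.\ $\prec0$) on $C_Q$.}

\begin{proof}
Both properties are invariant under passage to the contragredient, so we may
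apply the criterion to $V^\vee$. Duality and Frobenius reciprocity give
\[
\Hom_G(i_Q^G\rho,V)=\Hom_G(V^\vee,i_Q^G\rho^\vee)
=\Hom_M(r_Q^GV^\vee,\rho^\vee).
\]
An irreducible cuspidal subquotient of a representation of finite length is also
a quotient \cite[2.4]{BZ}. Hence $\cE_Q$ is the set of the forms $-\Re\rho'$,
where $\rho'$ runs over the irreducible subquotients of $r_Q^GV^\vee$ that lie
in $\cO^\vee$. The condition is therefore necessary.

Conversely, assume it. Let $Q'$ be a parabolic subgroup with Levi factor $L$,
and let $\tau$ be an irreducible subquotient of $r_{Q'}^GV^\vee$. Some Jacquet
module of $\tau$ has an irreducible cuspidal subquotient $\rho'$, and $\Re\tau$
is the restriction of $\Re\rho'$ to $a_L$. By exactness and transitivity,
$\rho'$ is a subquotient of $r_Q^GV^\vee$ for a parabolic subgroup
$Q\subseteq Q'$. Since $V^\vee$ lies in $\Rep_{\cO^\vee}(G)$, we can conjugate
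all these data by one element of $G$ so that $Q\in\cP(M)$ and
$\rho'\in\cO^\vee$. Then $-\Re\rho'$ lies in $\cE_Q$, so it is $\le0$
(resp.\ $\prec0$) on $C_Q$. As $C_{Q'}\subseteq C_Q$, the same holds for
$-\Re\tau$ on $C_{Q'}$.
\end{proof}

\noindent\emph{Remark:} One parabolic subgroup is not enough. Take
$G=\GL_3(F)$, $M=\GL_2(F)\times\GL_1(F)$, and $\rho\in\cO$ with $\Re\rho$ a
positive multiple of the root of $P$. Then $V=i_P^G\rho$ is irreducible and
$r_P^GV\simeq r_{\overline P}^GV\simeq\rho$. Casselman's inequality holds for
$P$ and fails for $\overline P$. So the criterion \cite[1.2]{H2}, which tests
only $r_P^GV$, has to be supplemented by the associates of $P$.

\bigskip
\num{2.} We recall the root datum of $\cH$. Its relations and parameters will
play no role.

For a reduced root $\alpha$ of $A_M$, let $M_\alpha\supset M$ be the Levi
subgroup with $a_{M_\alpha}=\ker\alpha$. Harish-Chandra's function
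$\mu^{M_\alpha}$ is a rational function on $\cO$. Let $\Sigma_\mu$ be the set of
those $\alpha$ for which it has a zero. By \cite[1.3]{H1}, $\Sigma_\mu$ is a
root system, and its Weyl group $W_{\cO}$ is realised by elements of $N_G(M)$
that stabilise $\cO$. The order defined by $P$ determines a basis $\Delta_\mu$
of $\Sigma_\mu$, and hence a closed Weyl chamber
\[
C_{\cO}=\{x\in a_M:\langle\alpha,x\rangle\ge0\text{ for all }
\alpha\in\Delta_\mu\}\supseteq C_P.
\]

Let $M^\sigma$ be the stabiliser in $M$ of the isomorphism class of $E_1$. The
lattice of the root datum is $\Lambda=M^\sigma/M^1$. It has finite index in
$M/M^1$, and $H_M$ embeds it in $a_M$. Its group algebra $B_{\cO}$ is a
subalgebra of $\cH$, as recalled in paragraph 3. The simple roots
$\Delta_{\cO}\subset\Lambda$ and the simple coroots
$\Delta_{\cO}^\vee\subset a_M^*$ are positive multiples of the $\alpha^\vee$ and
of the $\alpha$ respectively, for $\alpha\in\Delta_\mu$ \cite[6.1]{H1}. Let
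$Z_G$ be the image of $A_G$ in $\Lambda$.

An \emph{exponent} of a finite-dimensional right $\cH$-module $N$ is a character
of $\Lambda$ whose generalised eigenspace in $N$ is nonzero. Equivalently, it is
a character that has an eigenvector in $N$. As in \cite{H2}, the absolute value
of an exponent is identified with its real part.

\num{2.1 Definition:} (\cite[2.1]{H2}) \emph{The module $N$ is tempered if the
real parts of its exponents are linear combinations of $\Delta_{\cO}^\vee$ with
coefficients $\le0$. It is square-integrable modulo $Z_G$ if these coefficients
are all $<0$, the group $Z_G$ acts by a unitary character, and
$Z_G\cup\Delta_{\cO}$ generates a subgroup of finite index in $\Lambda$.}

\num{2.2 Lemma:} \emph{Suppose that $N\ne0$ and that $Z_G$ acts on $N$ by a
character. Then $N$ is tempered (resp.\ square-integrable modulo $Z_G$) if and
only if the real part of each of its exponents is $\le0$ (resp.\ $\prec0$) on
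$C_{\cO}$.}

\begin{proof}
Apply Lemma 1.1 with $D=\Delta_{\cO}^\vee$, noting that $N$ has at least one
exponent. The group $Z_G$ spans $a_G$, and $\Delta_{\cO}$ is linearly
independent modulo $a_G$. So the condition of finite index says precisely that
$D$ spans $a_M^{G*}$. Unitarity on $Z_G$ follows from the condition on the
exponents, because the elements of $D$ vanish on $a_G$.
\end{proof}

\bigskip
\num{3.} Write $b_m$ for the class of $m\in M$ in $B=\mathbb C[M/M^1]$, and let
$m$ act on $E\otimes B$ by $\sigma(m)\otimes b_m$. Then $\EB$ is the
subrepresentation generated by $E_1\otimes1$. By \cite[1.16]{H1}, $E_1$ is
stable under $M^\sigma$ and $E=\bigoplus_{m\in M/M^\sigma}\sigma(m)E_1$. Thus
\[
\EB=\bigoplus_{m\in M/M^\sigma}\sigma(m)E_1\otimes b_mB_{\cO}.\tag{$*$}
\]
The algebra $B_{\cO}$ acts by multiplication on the second factor. It therefore
acts on $i_P^G\EB$, and on $N_V$ by composition.

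\num{3.1 Proposition:} \emph{The real parts of the exponents of $N_V$ form the
set $\cE_P$. The group $Z_G$ acts on $N_V$ by a character.}

\begin{proof}
Every character of $\Lambda$ extends to an unramified character $\chi$ of $M$.
Let $m_1,\dots,m_n$ represent a basis of $\Lambda$, and put
$t_j=b_{m_j}-\chi(m_j)$. By $(*)$, the specialisation
$e\otimes b_m\mapsto\chi(m)e$ gives an exact sequence of representations of $M$
\[
\EB^{\,n}\xrightarrow{(t_1,\dots,t_n)}\EB\longrightarrow\sigma\otimes\chi
\longrightarrow0.
\]
Applying the exact functor $i_P^G$ and then $\Hom_G(\,\cdot\,,V)$, we obtain
\[
\Hom_G(i_P^G(\sigma\otimes\chi),V)
=\{\varphi\in N_V:\varphi t_1=\dots=\varphi t_n=0\}.
\]
The right side is the eigenspace of $\chi|_\Lambda$. This proves the first
assertion.

Let $\omega_\sigma$ and $\omega_V$ be the central characters. An element
$a\in A_G$ acts on $i_P^G\EB$ as $\omega_\sigma(a)b_a$. Hence $b_a$ acts on
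$N_V$ by the scalar $\omega_V(a)\omega_\sigma(a)^{-1}$.
\end{proof}

\bigskip
\num{4.} We now let the parabolic subgroup vary.

\num{4.1} Let $\alpha$ be a reduced root of $A_M$, and let $R$ and $\overline R$
be the two parabolic subgroups of $M_\alpha$ with Levi factor $M$. The standard
intertwining operator
$J_{\overline R|R}(\rho):i_R^{M_\alpha}\rho\to i_{\overline R}^{M_\alpha}\rho$
depends rationally on $\rho\in\cO$ \cite[IV.1.1]{W}. We use three classical
facts about this situation of rank one. They also hold with $R$ and
$\overline R$ exchanged.
\begin{itemize}
\item[(a)] $J_{R|\overline R}J_{\overline R|R}$ is the scalar
$c/\mu^{M_\alpha}$, for a constant $c\ne0$ \cite[IV.3, V.2]{W}.
\item[(b)] $J_{\overline R|R}$ can have a pole only at a twist of a unitary
representation by an unramified character of $M_\alpha$ \cite[5.4.2.1]{Si1}. At
such points $\mu^{M_\alpha}J_{\overline R|R}$ is regular \cite[V.2.3]{W}.
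\item[(c)] If $\mu^{M_\alpha}$ has no zero on $\cO$, it is constant
(\cite[1.6]{Si2}; see also \cite[1.6]{H1}).
\end{itemize}

\num{Lemma:} \emph{If $\alpha\notin\Sigma_\mu$, then
$i_R^{M_\alpha}\rho\simeq i_{\overline R}^{M_\alpha}\rho$ for every
$\rho\in\cO$.}

\begin{proof}
By (c), $\mu^{M_\alpha}$ is a nonzero constant. By (b), both intertwining
operators are then regular on all of $\cO$. By (a), they are inverse to each
other up to a nonzero scalar.
\end{proof}

\num{4.2 Proposition:} \emph{If $Q\in\cP(M)$ and $C_Q\subseteq C_{\cO}$, then
$i_Q^G\rho\simeq i_P^G\rho$ for every $\rho\in\cO$. In particular
$\cE_Q=\cE_P$.}

\begin{proof}
Join the interiors of $C_P$ and $C_Q$ by a generic segment, which crosses the
root hyperplanes one at a time. By convexity it stays in the interior of
$C_{\cO}$, so it crosses no $\ker\alpha$ with $\alpha\in\Sigma_\mu$. It is
therefore enough to compare $Q_1,Q_2\in\cP(M)$ whose chambers are adjacent along
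a wall $\ker\alpha$ with $\alpha\notin\Sigma_\mu$. These two groups lie in a
common parabolic subgroup with Levi factor $M_\alpha$, and they meet $M_\alpha$
in $R$ and $\overline R$. Lemma 4.1 and induction in stages give
$i_{Q_1}^G\rho\simeq i_{Q_2}^G\rho$.
\end{proof}

\bigskip
\num{5. Theorem:} \emph{Let $V$ be an irreducible representation in
$\Rep_{\cO}(G)$. Then $V$ is tempered (resp.\ square-integrable modulo the
centre of $G$) if and only if the $\cH$-module $\Hom_G(i_P^G\EB,V)$ is tempered
(resp.\ square-integrable modulo $Z_G$).}

\begin{proof}
For $Q\in\cP(M)$, consider the condition
\[
\text{each element of $\cE_Q$ is $\le0$ (resp.\ $\prec0$) on $C_Q$.}\tag{$T_Q$}
\]
By Proposition 1.2, $V$ is tempered (resp.\ square-integrable modulo the centre)
if and only if $(T_Q)$ holds for all $Q\in\cP(M)$.

Let $w\in W_{\cO}$. Since $w$ stabilises $\cO$ and
$i_{wQ}^G(w\rho)\simeq i_Q^G\rho$, we have $\cE_{wQ}=w\cE_Q$. Also
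$C_{wQ}=wC_Q$, and $w$ fixes $a_G$. So $(T_Q)$ is equivalent to $(T_{wQ})$. Each
$C_Q$ lies in a closed Weyl chamber of $\Sigma_\mu$, and $W_{\cO}$ permutes
these Weyl chambers transitively. Hence $(T_Q)$ holds for all $Q$ as soon as it
holds for those with $C_Q\subseteq C_{\cO}$.

For these $Q$ we have $\cE_Q=\cE_P$, by Proposition 4.2. The union of their
chambers is $C_{\cO}$, because the walls of $C_{\cO}$ are root hyperplanes.
Taken together, the conditions $(T_Q)$ thus say that
\[
\text{each element of $\cE_P$ is $\le0$ (resp.\ $\prec0$) on $C_{\cO}$.}
\]
By Proposition 3.1 and Lemma 2.2, this means that $N_V$ is tempered
(resp.\ square-integrable modulo $Z_G$).
\end{proof}

\noindent\emph{Remarks:} 1) The theorem contains the rank condition mentioned at
the beginning. If $\Rep_{\cO}(G)$ has an irreducible square-integrable object,
then some linear form is $\prec0$ on $C_{\cO}$. By Lemma 1.1, $\Sigma_\mu$ spans
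$a_M^{G*}$.

2) The assumption that $G$ is classical served only to describe $\cH$ and to
obtain $(*)$. For any connected reductive group one may replace $\EB$ by
$E\otimes B$ and $\Lambda$ by $M/M^1$, as in \cite{So2}. The exact sequence in
3.1 is then immediate, and the rest of the proof is unchanged. So an irreducible
$V$ in $\Rep_{\cO}(G)$ is tempered (resp.\ square-integrable modulo the centre)
if and only if the exponents of $\Hom_G(i_P^G(E\otimes B),V)$ have real parts
$\le0$ (resp.\ $\prec0$) on $C_{\cO}$. This holds for every choice of
$P\in\cP(M)$.

\begin{thebibliography}{So2}

\bibitem[BZ]{BZ} I. N. Bernstein and A. V. Zelevinsky, \emph{Induced
representations of reductive $p$-adic groups I}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{10} (1977), 441--472.

\bibitem[C]{C} W. Casselman, \emph{Introduction to the theory of admissible
representations of $p$-adic reductive groups}, notes, 1995.

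\bibitem[H1]{H1} V. Heiermann, \emph{Op\'erateurs d'entrelacement et alg\`ebres
de Hecke avec param\`etres d'un groupe r\'eductif $p$-adique: le cas des groupes
classiques}, Selecta Math. \textbf{17} (2011), 713--756; arXiv:0804.4398.

\bibitem[H2]{H2} V. Heiermann, \emph{Alg\`ebres de Hecke avec param\`etres et
repr\'esentations d'un groupe $p$-adique classique: pr\'eservation du spectre
temp\'er\'e}, J. Algebra \textbf{371} (2012), 596--608. References are to the
arXiv preprint, first posted in December 2011.

\bibitem[HW]{HW} V. Heiermann and C. Wu, \emph{Intertwining algebras and affine
Hecke algebras for finite central extensions of classical $p$-adic groups with
application to metaplectic groups}, arXiv:2508.04303.

\bibitem[O]{O} E. Opdam, \emph{On the spectral decomposition of affine Hecke
algebras}, J. Inst. Math. Jussieu \textbf{3} (2004), 531--648.

\bibitem[Ro]{Ro} A. Roche, \emph{Parabolic induction and the Bernstein
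decomposition}, Compositio Math. \textbf{134} (2002), 113--133.

\bibitem[Si1]{Si1} A. Silberger, \emph{Introduction to harmonic analysis on
reductive $p$-adic groups}, Mathematical Notes 23, Princeton University Press,
1979.

\bibitem[Si2]{Si2} A. Silberger, \emph{Special representations of reductive
$p$-adic groups are not integrable}, Ann. of Math. \textbf{111} (1980),
571--587.

\bibitem[So1]{So1} M. Solleveld, \emph{On completions of Hecke algebras}, in:
Representations of reductive $p$-adic groups, Birkh\"auser, 2019, 207--262;
arXiv:1612.01776.

\bibitem[So2]{So2} M. Solleveld, \emph{Endomorphism algebras and Hecke algebras
for reductive $p$-adic groups}, J. Algebra \textbf{606} (2022), 371--470;
arXiv:2005.07899, with an appendix added in 2023.

\bibitem[W]{W} J.-L. Waldspurger, \emph{La formule de Plancherel pour les
groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu
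\textbf{2} (2003), 235--333.

\end{thebibliography}

\end{document}
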